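\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\spn}{span}

\title[Cutting arcs and the skein bracket]{Cutting arcs and the span of the skein bracket for links in thickened surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boden, Karimi and Sikora proved that the skein bracket of a link diagram $D$ on an oriented surface $\Sigma$ satisfies
$$\spn([D]_\Sigma)\le 4c(D)+4|D|-2r(D),$$
where $c(D)$ counts crossings, $|D|$ counts connected components, and $r(D)$ is the rank of the mod $2$ homology that $D$ carries in $\Sigma$. They showed that the bound is strict unless $D$ is weakly alternating, and that it is attained by reduced, cellularly embedded, weakly alternating diagrams. We give a short proof of this theorem. The inequality is a dimension count, and the case of equality follows by applying the same count after one surgery on the diagram. The argument determines exactly which diagrams attain the bound. We also include proofs of the first two Tait conjectures for skein adequate links.
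\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket expands a link diagram as a sum over its smoothings, with a factor $\delta=-A^2-A^{-2}$ for each resulting circle. On an oriented surface $\Sigma$, one can assign this factor to the contractible circles and keep the others. The result is the {\bf skein bracket} $[D]_\Sigma$, an invariant of framed links in $\Sigma\times I$ with values in the skein module.

Boden, Karimi and Sikora \cite{BKS} used this invariant to extend the theorems of Kauffman, Murasugi and Thistlethwaite \cite{Kau,Mur,Thi} to thickened surfaces. They introduced skein adequacy, proved the first two Tait conjectures for skein adequate diagrams, and showed that the span of $[D]_\Sigma$ detects weakly alternating diagrams. These results are Theorems \ref{t-min}, \ref{t-alt} and \ref{t-span} below.

The last of them is the hard one, and the purpose of this paper is to simplify its proof. The original proof rests on an estimate for dual states \cite[Proposition 28]{BKS}. That estimate takes three inductions on the crossing number and a case check of the shadows with at most two crossings. It also needs a smoothing lemma for strongly prime shadows, and a characterization of local checkerboard colorability by single cycle bifurcations. We know of no other proof for general surfaces.

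None of these ingredients is needed here. We regard the circles of the all-$A$ and all-$B$ states as mod $2$ cycles in $D$, and count dimensions (Lemma \ref{l-count}). When the count is an equality, all of these circles bound disks. If $D$ is not alternating, an innermost such disk contains an arc along which surgery creates two more contractible circles. The same count then forces the surgery to disconnect the diagram, and this produces a connected sum (Proposition \ref{p-tight}). The argument applies without change to disconnected diagrams, non-cellular diagrams, and surfaces with boundary.

\subsection*{Context and earlier work}
Lemma \ref{l-count} is an algebraic form of Turaev's proof of the dual state lemma \cite{Tur}: the linear map in its proof is the cellular boundary map of the Turaev surface. Boden and Karimi adapted Turaev's argument to connected diagrams on surfaces in \cite[Lemma 2.10]{BK}.

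Our surgery is Kim's surgery along a \emph{cutting arc}. Kim used it to lower the Turaev genus of a prime diagram on $S^2$, and thereby reproved that such a diagram has positive Turaev genus unless it is alternating \cite[Section 3]{Kim}. See \cite{AL} for a related analysis of non-alternating edges. On the sphere every circle bounds a disk, and on other surfaces the disks have to be found. What we add is that equality in Lemma \ref{l-count} supplies the disk containing the cutting arc, that equality survives the surgery, and that induction then supplies the disk containing a summand.

For the remaining steps we claim no new method. The degree estimates of Section \ref{s-adeq} and the proof of Theorem \ref{t-alt} are streamlined from \cite{BKS}, and go back to \cite{Kau,LT}. Theorem \ref{t-min} is proved, as in \cite{BKS}, by Stong's cabling argument \cite{Sto}. All of these proofs are included, and no result of \cite{BK,BKS,Kim} is assumed.

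\section{The state sum formula}

Throughout, $\Sigma$ is an oriented surface, possibly disconnected and possibly with boundary, and $g(\Sigma)$ is the sum of the genera of its components. Homology has coefficients in $\Z/2$. We use two standard facts about curves \cite{Eps,FM}. A contractible simple loop bounds a disk. Two systems of disjoint non-contractible simple loops are isotopic if they are homotopic.

A link diagram $D\subset\Sigma$ is a $4$-valent graph with crossing data, where a component without crossings counts as a single edge. It has $c(D)$ crossings and $|D|$ connected components. A {\bf state} $S$ is the system of circles obtained by giving each crossing the $A$- or the $B$-smoothing. Suppose that $S$ has $b(S)$ smoothings of type $B$ and $|S|$ circles, of which $t(S)$ are contractible. Let $\wh S$ be the isotopy class of the system of non-contractible circles. Then
\begin{equation}\label{e-sum}
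[D]_\Sigma=\sum_S A^{c(D)-2b(S)}\,\delta^{t(S)}\,\wh S .
\end{equation}
This element of the free $\Z[A^{\pm1}]$-module on such isotopy classes is an invariant of the blackboard framed link \cite{Prz}. A first Reidemeister move multiplies it by $-A^{\pm3}$.

Write $d_{\max}$ and $d_{\min}$ for the largest and smallest exponents of $A$ that occur. Their difference, the {\bf span}, depends only on the unframed link. Let $S_A$ and $S_B$ be the all-$A$ and all-$B$ states, and put
$$\tau(D)=t(S_A)+t(S_B).$$

\section{Adequate link diagrams}\label{s-adeq}

Two states are {\bf adjacent} if they differ at just one crossing.

\begin{definition}[\cite{BKS}]
A diagram is {\bf $A$-adequate} if no state $S$ adjacent to $S_A$ has both $t(S)>t(S_A)$ and $\wh S=\wh S_A$. Replacing $S_A$ by $S_B$ defines {\bf $B$-adequate}. A diagram with both properties is {\bf skein adequate}, or just {\bf adequate}.
\end{definition}

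Call a change of one smoothing a {\bf pinch} if it divides a circle into two circles, at least one of which is contractible. By the next lemma, $D$ is $A$-adequate exactly when $S_A$ admits no pinch, and likewise for $B$.

\begin{lemma}\label{l-pinch}
If $S'$ is adjacent to $S$, then $t(S')\le t(S)+1$, and the following are equivalent:
\begin{itemize}
\item[(a)] the change from $S$ to $S'$ is a pinch;
\item[(b)] $t(S')>t(S)$ and $\wh{S'}=\wh S$;
\item[(c)] $t(S')>t(S)$ and $|S'|>|S|$.
\end{itemize}
\end{lemma}

\begin{proof}
A change that does not divide a circle creates only one new circle, so it raises $t$ by at most one. A division into two non-contractible circles does not raise $t$. In a pinch, one new circle is contractible and the other is therefore homotopic to the old circle, so $t$ rises by one and $\wh S$ is unchanged. This gives the inequality and the implications (c)$\Rightarrow$(a)$\Rightarrow$(b). Finally, (b)$\Rightarrow$(c) because $|S|=t(S)+|\wh S|$.
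\end{proof}

\begin{proposition}\label{p-deg}
We have $d_{\max}([D]_\Sigma)\le c(D)+2t(S_A)$, with equality if $D$ is $A$-adequate, and $d_{\min}([D]_\Sigma)\ge -c(D)-2t(S_B)$, with equality if $D$ is $B$-adequate. Hence
\begin{equation}\label{e-span}
\spn([D]_\Sigma)\le 2c(D)+2\tau(D),
\end{equation}
with equality if $D$ is adequate.
\end{proposition}

\begin{proof}
The term of $S$ in \eqref{e-sum} has top degree $c(D)-2b(S)+2t(S)$, and $t(S)\le t(S_A)+b(S)$ by Lemma \ref{l-pinch}. This proves the first inequality. A state $S\ne S_A$ can cancel the top term of $S_A$ only if $\wh S=\wh S_A$ and $t(S)=t(S_A)+b(S)$. In that case $|S|=|S_A|+b(S)$ as well. Each of the $b(S)$ changes leading from $S_A$ to $S$ must then raise both $t$ and the number of circles, so the first one is a pinch. The claims about $d_{\min}$ follow by switching all crossings.
\end{proof}

\section{Alternating links and the Tait conjectures}

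For an oriented diagram, let $c_\pm(D)$ count the positive and negative crossings, and let $w(D)=c_+(D)-c_-(D)$ be the writhe. The three theorems of this section are proved in Section \ref{s-proofs}.

\begin{theorem}[{\cite[Theorem 9]{BKS}}]\label{t-min}
Suppose that the diagrams $D$ and $E$ represent the same oriented link in $\Sigma\times I$. Then $c_-(D)\le c_-(E)$ if $D$ is $A$-adequate, and $c_+(D)\le c_+(E)$ if $D$ is $B$-adequate.
\end{theorem}

The first two Tait conjectures for adequate links follow at once.

\begin{corollary}\label{c-tait}
An adequate diagram has the fewest crossings among all diagrams of its link, and all adequate diagrams of an oriented link have equal writhe.
\end{corollary}

An edge is {\bf non-alternating} if its ends are both overpasses or both underpasses, and a diagram is {\bf alternating} if it has no such edge. A crossing $x$ is {\bf removable} if some loop bounding a disk meets $D$ only at $x$, where it passes between opposite corners. A diagram is {\bf reduced} if it has no removable crossing.

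\begin{theorem}[{\cite[Theorem 12]{BKS}}]\label{t-alt}
If $D$ is reduced and alternating, then it is adequate.
\end{theorem}

Let $U\subset\Sigma$ be a disk whose boundary crosses $D$ at exactly two points, neither of them a crossing. Replacing $D\cap U$ by a simple arc gives a diagram $D_0\subset\Sigma$. Capping $U$ with a disk that contains a simple arc gives a diagram $D_1\subset S^2$. We write $D=D_0\#D_1$. A diagram is {\bf weakly alternating} if it is obtained from an alternating diagram on $\Sigma$ by successive sums with alternating diagrams on $S^2$.

Let $N$ be a thin regular neighborhood of $D$. We call the components of $\partial N$ the {\bf face curves} of $D$. The diagram is {\bf cellularly embedded} if $\Sigma$ is closed and all components of $\Sigma\smallsetminus D$ are disks. Let $r(D)$ be the rank of the map $H_1(D)\to H_1(\Sigma)$.

\begin{theorem}\label{t-span}
Let $D$ be a link diagram on $\Sigma$.
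\begin{itemize}
\item[(i)] $\spn([D]_\Sigma)\le 4c(D)+4|D|-2r(D)$.
\item[(ii)] If $D$ is reduced, weakly alternating and cellularly embedded, then $\spn([D]_\Sigma)=4c(D)+4|D|-4g(\Sigma)$.
\item[(iii)] The inequality in {\rm (i)} is strict if $D$ is not weakly alternating.
\end{itemize}
More precisely, equality holds in {\rm (i)} if and only if $D$ is reduced, $D$ is weakly alternating, and all face curves of $D$ are contractible.
\end{theorem}

Parts (i)--(iii) are \cite[Theorem 13]{BKS}, and the last sentence is a slight sharpening. If $D$ lies in no subsurface of smaller genus, then $r(D)\ge 2g(\Sigma)$, so (i) gives $\spn([D]_\Sigma)\le 4c(D)+4|D|-4g(\Sigma)$.

\section{Connected sums}

We record the elementary properties of sums that will be used.

\begin{lemma}\label{l-sum}
Let $D=D_0\#D_1$, with $D_0\subset\Sigma$ and $D_1\subset S^2$.
\begin{itemize}
\item[(a)] If $D_0$ and $D_1$ are weakly alternating, so is $D$.
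\item[(b)] The face curves of $D$ are all contractible if and only if those of $D_0$ are.
\item[(c)] If $D$ is reduced, so are $D_0$ and $D_1$.
\item[(d)] $r(D)=r(D_0)$ and $\delta\,[D]_\Sigma=[D_1]_{S^2}\,[D_0]_\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The alternating summands of $D_1$ are joined in the pattern of a tree. Attach them to $D_0$ one at a time, working outward from the summand on which the sum with $D_0$ is made.

(b) A strand of $D$ crosses $U$ and separates the two arcs of $\partial U\smallsetminus D$. So the four points where face curves meet $\partial U$ are paired inside $U$ in the same way for $D$ as for $D_0$. Apart from curves lying in $U$, the face curves of the two diagrams therefore differ only by homotopies in $U$.

(c) A loop exhibiting a removable crossing of $D_i$ misses the small disk at which the sum is made. For $i=1$ it bounds a disk in $S^2$ on the side away from that small disk. In both cases it bounds a disk in $\Sigma$ and exhibits a removable crossing of $D$.

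(d) A cycle of $D$ can be altered inside $U$ to a cycle of $D_0$, and conversely, without changing its class in $H_1(\Sigma)$. Each smoothing of $D\cap U$ consists of an arc and some contractible circles, so the formula follows from \eqref{e-sum}.
\end{proof}

Pinches also give a quick proof of the additivity result \cite[Proposition 17 and Corollary 18]{BKS}, in which both surfaces are arbitrary. It is not needed later.

\begin{proposition}
A connected sum $D\subset\Sigma_1\#\Sigma_2$ of adequate diagrams $D_i\subset\Sigma_i$ is adequate. Hence the crossing number of its link is $c(D_1)+c(D_2)$.
\end{proposition}

\begin{proof}
Suppose that $S_A$ or $S_B$ admits a pinch, say at a crossing of $D_1$. The same change divides a circle of the corresponding state of $D_1$. Collapsing the summand $\Sigma_2$ to a point shows that one of the two new circles is contractible in $\Sigma_1$. This contradicts the adequacy of $D_1$. Now apply Corollary \ref{c-tait}.
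\end{proof}

\section{Proofs of Theorems \ref{t-min}, \ref{t-alt} and \ref{t-span}}\label{s-proofs}

We draw states in the interior of $N$, agreeing with $D$ away from the crossings. At each crossing, the $A$-smoothing rounds off two opposite corners, which we call {\bf $A$-corners}. The other two are {\bf $B$-corners}. Inspecting the two ends of an edge shows the following.
\begin{itemize}
\item[$(*)$] Along either side of an edge, the corners at its two ends have the same type if and only if the edge is alternating.
\end{itemize}
A stretch of a face curve that passes only $A$-corners is parallel to an arc of $S_A$, and similarly for $B$. In particular, \emph{the face curves of an alternating diagram are parallel copies of the circles of $S_A$ and $S_B$, one for each circle.}

\subsection{Proof of Theorem \ref{t-min}}
By symmetry we may assume that $D$ is $A$-adequate. Adding a positive kink does not change $c_-$. It also preserves $A$-adequacy, since it adds a small circle to $S_A$ and changing the new smoothing merges two circles. After adding positive kinks to $D$ and $E$, we may thus assume that corresponding link components have the same self-writhe.

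A first Reidemeister move changes the framing of a component, its self-writhe and the total writhe by the same amount, and the other moves change none of them. So $D$ and $E$ now represent the same framed link, and $w(D)=w(E)$. In particular, their $n$-fold blackboard parallels satisfy $[D^n]_\Sigma=[E^n]_\Sigma$.

The state $S_A(D^n)$ consists of $n$ parallel copies of $S_A(D)$. A change of smoothing in it either merges two different copies of a circle, or reproduces a change of smoothing of $S_A(D)$ on the two strands nearest the original crossing. If a change of the second kind is a pinch, then so is the original change, because the resulting circles are homotopic. Hence $D^n$ is $A$-adequate, and Proposition \ref{p-deg} gives
$$n^2c(D)+2n\,t(S_A(D))=d_{\max}([E^n]_\Sigma)\le n^2c(E)+2n\,t(S_A(E)).$$
Letting $n\to\infty$ yields $c(D)\le c(E)$. Since $2c_-=c-w$, we get $c_-(D)\le c_-(E)$. \qed

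\subsection{Proof of Theorem \ref{t-alt}}
Suppose that $S_A$ admits a pinch at a crossing $x$. The circle being divided is parallel to a face curve that visits both $A$-corners of $x$. Each new circle is homotopic to a simple loop that follows this face curve from one of these corners to the other and returns through $x$. One of the two loops is contractible, so it bounds a disk, and $x$ is removable. This is a contradiction. The same argument applies to $S_B$. \qed

\subsection{Dual states and cutting arcs}
For $X\subset\Sigma$, let $K(X)$ be the kernel of $H_1(X)\to H_1(\Sigma)$, and let $k(X)$ be its dimension. Since $\chi(D)=-c(D)$, we have
\begin{equation}\label{e-k}
k(D)=c(D)+|D|-r(D).
\end{equation}

\begin{lemma}\label{l-count}
Every diagram satisfies $\tau(D)\le k(D)+|D|$. If equality holds, then all circles of $S_A$ and $S_B$ are contractible.
\end{lemma}

\begin{proof}
Let $V$ be the $\Z/2$-vector space with one basis element for each circle of $S_A$ and one for each circle of $S_B$. Let $\varphi\colon V\to H_1(D)$ send a circle to the sum of its edges.

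Each edge lies on one circle of each state. So a set of circles is in $\ker\varphi$ exactly when, for every edge, it contains both of these circles or neither. Two edges meeting at a corner lie on a common circle, so the choice between both and neither is constant on each connected component of $D$. Thus $\ker\varphi$ has dimension $|D|$, and it contains the sum of all the circles.

The contractible circles span a subspace $V_0$ of dimension $\tau(D)$, and $\varphi(V_0)\subset K(D)$. This gives the inequality. Equality forces $\ker\varphi\subset V_0$. Then the sum of all the circles lies in $V_0$, so every circle is contractible.
\end{proof}

Call $D$ {\bf tight} if $\tau(D)=k(D)+|D|$.

\begin{proposition}\label{p-tight}
A tight diagram is weakly alternating, and all its face curves are contractible.
\end{proposition}

\begin{proof}
We use induction on the number of non-alternating edges, for all surfaces at once. By Lemma \ref{l-count}, all circles of $S_A$ and $S_B$ bound disks. If $D$ is alternating, these circles are parallel to the face curves and we are done. Assume that $D$ is not alternating.

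\smallskip\noindent\emph{Step 1: the arc.}
Among the circles of $S_A$ that contain a non-alternating edge, choose one, $C$, bounding a disk $\Delta$ with no other such circle inside. Let $e$ be a non-alternating edge of $C$. By $(*)$, on the side of $e$ facing $\Delta$ there is a $B$-corner at one end and an $A$-corner at the other.

Step from the midpoint of $e$ into $\Delta$, and follow the face curve toward the $B$-corner. On first coming alongside a non-alternating edge $e'$, step back to its midpoint. This traces an arc $\alpha$ whose interior misses $D$, $S_A$ and $S_B$. Hence $\alpha\subset\Delta$, and $e'$ lies on $C$ by the choice of $\Delta$. By $(*)$, the arc $\alpha$ passes only $B$-corners, so it is parallel to an arc $\beta$ of $S_B$. Moreover $e'\ne e$, since a return to $e$ from within $\Delta$ would pass the $A$-corner.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
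\fill[gray!25] (0,0.8) rectangle (3,1.2);
\foreach \s in {0,6}{
\begin{scope}[xshift=\s cm]
\draw (-0.45,2)--(-0.12,2) (0.12,2)--(3.45,2);
\draw (-0.45,0)--(-0.12,0) (0.12,0)--(0.7,0) (2.3,0)--(3.45,0);
\draw (0,2.45)--(0,1.2) (0,0.8)--(0,-0.45);
\draw (3,2.45)--(3,2.12) (3,1.88)--(3,1.2) (3,0.8)--(3,0.12) (3,-0.12)--(3,-0.45);
\node at (0.28,1.72) {\small $B$};
\node at (2.72,1.72) {\small $B$};
\node at (0.28,0.28) {\small $A$};
\node at (2.72,0.28) {\small $A$};
\end{scope}}
\draw (0,0.8)--(0,1.2) (3,0.8)--(3,1.2);
\draw[dashed] (0,1)--(3,1);
\node at (-0.3,1) {$e$};
\node at (3.35,1.05) {$e'$};
\node at (1.5,0.55) {$R$};
\node at (1.5,2.3) {$\beta$};
\draw[->] (4.1,1)--(5.1,1);
\draw (6,1.2)--(9,1.2) (6,0.8)--(9,0.8);
\node at (7.5,1.42) {$u$};
\node at (7.5,0.55) {$v$};
\end{tikzpicture}
\caption{Surgery along $\alpha$ (dashed) turns $D$ into $D'$. The arc $\beta$ may pass any positive number of $B$-corners.}\label{f-surgery}
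\end{figure}

\smallskip\noindent\emph{Step 2: surgery disconnects.}
Thicken $\alpha$ to a narrow band $R\subset\Delta$ whose ends lie on $e$ and $e'$. Let $u$ and $v$ be its long sides, with $u$ the one next to $\beta$. Form $D'$ from $D$ by replacing the ends of $R$ with $u$ and $v$, as in Figure \ref{f-surgery}. The new edge containing $u$ is alternating by $(*)$, so $D'$ has fewer non-alternating edges than $D$.

The states $S_A$ and $S_B$ undergo the same surgery. In $S_A$, the band cuts $\Delta$ into two disks, so $C$ becomes two contractible circles. In $S_B$, the surgery splits off the boundary of the thin strip between $u$ and $\beta$, and leaves a circle isotopic to the original one. Therefore $\tau(D')=\tau(D)+2$.

Up to homotopy, the set $X=D\cup R=D'\cup R$ is obtained from each of $D$ and $D'$ by attaching one arc. So $H_1(D)$ and $H_1(D')$ embed in $H_1(X)$ with codimension at most one, and
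$$k(D')\le k(X)\le k(D)+1,\qquad |D'|\le |X|+1\le|D|+1.$$
Applying Lemma \ref{l-count} to $D'$, we find
$$\tau(D)+2=\tau(D')\le k(D')+|D'|\le k(D)+|D|+2=\tau(D)+2.$$
All these inequalities are thus equalities. So $D'$ is tight and $|D'|=|X|+1$. The latter means that $u$ and $v$ lie in different connected components of $D'$.

\smallskip\noindent\emph{Step 3: the summand.}
Two arcs of face curves of $D'$ run through $R$, one beside $u$ and one beside $v$. By Step 2 they belong to different face curves. The face curve $\gamma$ containing the first arc therefore meets $D$ in exactly two points, one on each end of $R$. By induction applied to $D'$, it bounds a disk $U$. Hence $D=D_0\#D_1$, where $D_0$ and $D_1$ are, up to isotopy, the parts of $D'$ outside and inside $U$.

Since $D_1$ lies in a disk, each of $\tau$, $k$ and $|\cdot|$ is additive over $D'=D_0\sqcup D_1$, and its value on $D_1$ is the same in $\Sigma$ as in $S^2$. Lemma \ref{l-count} holds for both parts and is an equality for their union, so both parts are tight. By induction, both are weakly alternating and have contractible face curves. By Lemma \ref{l-sum}(a) and (b), the same is true of $D$.
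\end{proof}

\subsection{Proof of Theorem \ref{t-span}}
Combining \eqref{e-span}, Lemma \ref{l-count} and \eqref{e-k} gives (i):
\begin{equation}\label{e-chain}
\spn([D]_\Sigma)\le 2c(D)+2\tau(D)\le 4c(D)+4|D|-2r(D).
\end{equation}

Suppose that equality holds in (i). Then $D$ is tight, so by Proposition \ref{p-tight} it is weakly alternating with contractible face curves. This proves (iii). Also, $D$ is reduced. Otherwise, turning over the disk at a removable crossing would lower $c(D)$ while preserving the link, $|D|$ and $r(D)$, and the new diagram would violate (i).

Conversely, let $D$ be reduced and weakly alternating, with contractible face curves. If $D=D_0\#D_1$, then by Lemma \ref{l-sum}(d) each side of (i) equals the sum of its values on $D_0$ and $D_1$, minus $4$. By Lemma \ref{l-sum}(b) and (c), the summands are again reduced with contractible face curves. So it suffices to treat the case where $D$ is alternating.

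In that case the first inequality in \eqref{e-chain} is an equality, by Theorem \ref{t-alt} and Proposition \ref{p-deg}. For the second, we use the notation from the proof of Lemma \ref{l-count}. The circles of $S_A$ and $S_B$ are parallel to the face curves, so $V_0=V$, and $\varphi(V)$ is spanned by the components of $\partial N$. These components span the radical of the intersection form on $H_1(N)=H_1(D)$. The radical contains $K(D)$, because intersection numbers can be computed in $\Sigma$. Thus $\varphi(V)=K(D)$ and $\tau(D)=k(D)+|D|$. This proves the last sentence of the theorem.

Finally, a cellularly embedded diagram has contractible face curves and $r(D)=2g(\Sigma)$, which gives (ii). \qed

\end{document}
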